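\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\usepackage{titlesec}
\titleformat{\section}{\bfseries}{\thesection}{1em}{}
\titleformat{\subsection}{\itshape}{\thesubsection}{1em}{}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\io}{\int_\Omega}
\newcommand{\ipo}{\int_{\partial\Omega}}
\newcommand{\dive}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Uniqueness and regularity for porous media flow with degenerate hysteresis and saturation-dependent permeability}
\author{Claude}
\date{Autonomous unpublished manuscript}
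\maketitle

\begin{abstract}
When the permeability of an unsaturated porous medium depends on the hysteretic saturation, the Preisach operator enters both the time derivative and the diffusion coefficient of the mass balance. Gavioli and Krej\v c\'{\i} constructed solutions of this degenerate equation and left their uniqueness open. We prove uniqueness and continuous dependence on the data in every space dimension, provided that the Preisach density is Lipschitz continuous in the pressure variable and the outer pressure is Lipschitz continuous in time. The pressure is H\"older continuous, and its time derivative is bounded for positive times. Gravity, Lipschitz domains, and measurable heterogeneities are admitted, and neither convexity of the hysteresis loops nor compatibility of the initial memory with the equation is required. The main new tool is a continuity theorem of De Giorgi type for equations with degenerate hysteresis.
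\end{abstract}

\section{Introduction}\label{sec:intr}

We study the well-posedness of the system
\begin{equation}\label{pde}
s_t=\dive\big(\kappa(x,s)\nabla u\big),\qquad s=G[u]\qquad\text{in }\Omega\times(0,\infty),
\end{equation}
where $\Omega\subset\real^N$ is a bounded Lipschitz domain, $u$ is the pressure, $s$ is the saturation, $\kappa$ is the permeability, and $G$ is a Preisach operator. On $\partial\Omega$, with outward normal $\nu$, we impose
\begin{equation}\label{bc}
-\kappa(x,s)\nabla u\cdot\nu=\gamma(x)(u-u^*)
\end{equation}
with a given outer pressure $u^*$ and a coefficient $\gamma\ge0$, possibly zero. The initial condition consists of the pressure and the Preisach memory. A change of the unknown brings the Richards equation with gravity to this form.

Two features make \eqref{pde} difficult. The slope of the pressure--saturation curve drops to zero whenever $u_t$ changes sign, so the equation may degenerate at any value of $u$. Moreover, two solutions may have different permeabilities at a point where their pressures agree. There is therefore no Kirchhoff transformation, and the $L^1$ method of Hilpert \cite{hilp}, which is the usual way to uniqueness for parabolic equations with hysteresis \cite{vis}, does not apply. In a related model with gravity and play-type hysteresis, Schweizer \cite{schw} showed that $L^1$-contraction actually fails.

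Bagagiolo and Visintin \cite{bv1,bv2} proved existence for saturation-dependent permeability after a rate-dependent correction or a regularization in time; see \cite{survey} for a survey. For the degenerate rate-independent problem with constant permeability, Gavioli and Krej\v c\'{\i} obtained existence and uniqueness in \cite{colli} and convergence to equilibrium in $L^q$, $q<\infty$, in \cite{long}. They assume that one change of the pressure variable makes all hysteresis loops convex, and that the initial memory is compatible with the equation at $t=0$. Under assumptions of the same kind they constructed in \cite{perme} a solution of \eqref{pde}--\eqref{bc} with $u_t\in L\log L$, and added gravity and deformation in \cite{grav}. Uniqueness is stated as an open problem in \cite{perme}. We know of no earlier uniqueness theorem for \eqref{pde} in which $\kappa$ depends on $s$.

We prove uniqueness in a class which contains the solutions of \cite{perme}. The proof has three parts. First, all solutions have a common modulus of continuity for positive times. Here we adapt the method of De Giorgi \cite{dib,lsu}, using the fact that the energy dissipated by hysteresis can replace the missing parabolicity once the local memory has been erased. Second, small local oscillation allows us to bound $u_t$. This part builds on the convexity estimates of \cite{colli,perme}, but we convexify the wetting and the drying curves separately, which is possible for every positive Lipschitz density. Third, we compare the regular solution with an arbitrary one. The idea that a Preisach operator with Lipschitz density is monotone up to an error controlled by $|u_t|$ is known, see \cite{ekk}. Since $\nabla u$ need not be bounded, we use it in $L^p$ with a large $p$, together with a weighted gradient estimate.

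The paper is organized as follows. Section~\ref{sec:stat} contains the hypotheses and the main Theorems~\ref{t1} and~\ref{t2}, and Section~\ref{sec:aux} collects auxiliary inequalities. Continuity is proved in Section~\ref{sec:cont}. In Sections~\ref{sec:disc}--\ref{sec:lim} we construct a solution by time discretization, and in Section~\ref{sec:moser} we bound its time derivative. Section~\ref{sec:uni} is devoted to uniqueness, and Section~\ref{sec:asym} to the long-time behaviour.

\section{Statement of the problem}\label{sec:stat}

We describe the Preisach operator by means of play operators, as in \cite{book,long}.

\begin{definition}\label{dpr}
An \emph{initial memory} is a bounded measurable function $\lambda:\Omega\times[0,\infty)\to\real$ which is $1$-Lipschitz in its second variable. The \emph{initial pressure} is $u_0=\lambda(\cdot,0)$. For a bounded input $u\in L^1(\Omega;W^{1,1}(0,T))$ with $u(\cdot,0)=u_0$ and for $r\ge0$, the \emph{play} $\xi^r$ is the solution of
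\begin{equation}\label{vi}
|u-\xi^r|\le r,\qquad \xi^r_t\,(u-\xi^r-z)\ge0\ \text{ a.e. }\ \forall z\in[-r,r],\qquad \xi^r(x,0)=\lambda(x,r).
\end{equation}
The \emph{Preisach operator} with density $\rho$ and initial saturation $s_0\in L^\infty(\Omega)$ is
\begin{equation}\label{prei}
G[u](x,t)=s_0(x)+\int_0^\infty\int_{\lambda(x,r)}^{\xi^r(x,t)}\rho(x,r,v)\dd v\dd r .
\end{equation}
\end{definition}

The following facts are classical, see \cite[Chapter 2]{BS} and \cite[Chapter II]{book}.

\begin{proposition}\label{play}
The function $r\mapsto\xi^r(x,t)$ is $1$-Lipschitz and can serve as the initial memory for the evolution after time $t$. We have $|\xi^r_t|\le|u_t|$ a.e. If $u(x,\cdot)$ is monotone on $[t',t]$, then
\[
\xi^r(x,t)=\max\big\{u(x,t)-r,\ \min\{u(x,t)+r,\ \xi^r(x,t')\}\big\}.
\]
For fixed $x$ and $\lambda$, the map $u(x,\cdot)\mapsto\xi^r(x,\cdot)$ is $1$-Lipschitz in the maximum norm, and thus extends to continuous inputs.
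\end{proposition}

By \eqref{vi}, we have $u=\xi^r+r$ where $\xi^r_t>0$, and $u=\xi^r-r$ where $\xi^r_t<0$. Hence, if $|u|,|\lambda|\le U$, then $|\xi^r|\le U$ and the plays with $r>2U$ do not move.

\begin{hypothesis}\label{hyp}
The set $\Omega\subset\real^N$, $N\ge1$, is a bounded connected Lipschitz domain, and the following conditions hold.
\begin{itemize}
\item[\rm(a)] The density $\rho$ is measurable. For every $U>0$ there are $\rho_0,\rho_1,\rho_2>0$ such that for a.e.\ $(x,r)\in\Omega\times(0,2U)$ and all $v,v'\in[-U,U]$
\begin{gather}
\rho_0\le\rho(x,r,v)\le\rho_1,\label{rho1}\\
|\rho(x,r,v)-\rho(x,r,v')|\le\rho_2|v-v'|.\label{rho2}
\end{gather}
\item[\rm(b)] The function $\kappa:\Omega\times\real\to\real^{N\times N}$ is measurable in $x$ and Lipschitz continuous in $s$ uniformly in $x$. There are $\kappa_*,\kappa^*>0$ such that
\begin{equation}\label{ell}
\kappa\,y\cdot y\ge\kappa_*|y|^2,\qquad|\kappa\,y|\le\kappa^*|y|\qquad\forall y\in\real^N.
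\end{equation}
\item[\rm(c)] $0\le\gamma\in L^\infty(\partial\Omega)$ and $u^*,u^*_t\in L^\infty(\partial\Omega\times(0,\infty))$.
\item[\rm(d)] $\lambda$ and $s_0$ are as in Definition~\ref{dpr}, and $u_0\in C^{0,\alpha_0}(\overline\Omega)$ for some $\alpha_0\in(0,1]$.
\end{itemize}
\end{hypothesis}

We fix $\Lambda\ge1$ such that $|\lambda|,|u^*|\le\Lambda$, and we let $\rho_0,\rho_1,\rho_2$ correspond to $U=\Lambda$. We write $\|\cdot\|_p$ for the norm in $L^p(\Omega)$, put $H^1=W^{1,2}$, and omit the measure in integrals when it is clear.

A \emph{solution on $(0,T)$} is a function $u\in L^\infty(\Omega\times(0,T))$ with $\nabla u\in L^2$, $u_t\in L^1$, and $u(\cdot,0)=u_0$, such that for $s=G[u]$ and a.e.\ $t\in(0,T)$
\begin{equation}\label{weak}
\io\big(s_t\vp+\kappa(x,s)\nabla u\cdot\nabla\vp\big)+\ipo\gamma(u-u^*)\vp=0\qquad\forall\vp\in H^1(\Omega)\cap L^\infty(\Omega).
\end{equation}
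Our main result is the following.

\begin{theorem}\label{t1}
Let Hypothesis~\ref{hyp} hold.
\begin{itemize}
\item[\rm(i)] For every $T>0$ there is exactly one solution on $(0,T)$. The resulting global solution satisfies $|u|\le\Lambda$ and is uniformly H\"older continuous on $\overline\Omega\times[0,\infty)$. There are $C>0$ and $\theta\in(0,1)$ such that
\begin{equation}\label{main}
|u_t|+|s_t|\le C\,(1+t^{\theta-1})\qquad\text{a.e.\ in }\Omega\times(0,\infty).
\end{equation}
\item[\rm(ii)] There is $p\in(2,\infty)$, depending only on $\Omega,\kappa_*,\kappa^*$, with the following property. If $\hat u$ is the solution for other data $\hat\lambda,\hat s_0,\hat u^*$ which satisfy Hypothesis~\ref{hyp} with the same $\Lambda$, then for $t\le T$
\begin{equation}\label{stab}
\begin{aligned}
&\|(s-\hat s)(t)\|_p^p+\int_0^{2\Lambda}\|(\xi^r-\hat\xi^r)(t)\|_p^p\dd r+\|(u-\hat u)(t)\|_{p+1}^{p+1}\\
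&\quad\le C_T\Big(\|s_0-\hat s_0\|_p^p+\int_0^{2\Lambda}\|(\lambda-\hat\lambda)(\cdot,r)\|_p^p\dd r+\int_0^T\!\!\ipo\gamma|u^*-\hat u^*|^p\Big),
\end{aligned}
\end{equation}
where $C_T$ depends only on $T$, $\Omega$, and the constants and norms in Hypothesis~\ref{hyp}.
\item[\rm(iii)] If $\gamma=0$, then $u(\cdot,t)$ converges uniformly to a constant as $t\to\infty$, and $s(\cdot,t)$ and $\xi^r(\cdot,t)$ converge in $L^\infty(\Omega)$, uniformly in $r$.
\end{itemize}
\end{theorem}

Two of our assumptions are stronger than those of the existence theorem in \cite{perme}: condition \eqref{rho2} is not required there, and $u^*_t$ is only square integrable. Our proof uses both, and we do not claim uniqueness without them. On the other hand, we need no convexifiability, no regularity of $\rho$ and $\kappa$ in $x$, and no compatibility of $\lambda$ with the equation. By \eqref{main}, an incompatible memory causes at worst an integrable singularity of $u_t$ at $t=0$. As in \cite{colli,long,perme}, the positivity in \eqref{rho1} excludes fully saturated zones.

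To include gravity, consider $s_t=\dive(\kappa(x,s)\nabla(P+h))$ and $s=G[P]$ with a Lipschitz function $h(x)$. Then $u=P+h$ solves \eqref{pde} with memory $\lambda+h$ and density $\rho(x,r,v-h(x))$, and Hypothesis~\ref{hyp} is preserved. Note also that (b) is needed only for the values of $s$ which can occur when $|\xi^r|\le\Lambda$. In the normalization $s=\int_0^\infty\int_{-\infty}^{\xi^r}\rho\dd v\dd r\in(0,1)$ these values are bounded away from zero, so laws such as $\kappa=s^3$ are covered.

The proof of Theorem~\ref{t1} rests on the next result, which requires no regularity of the coefficients or of the data.

\begin{theorem}\label{t2}
Let $\Omega$ and $\gamma$ be as above, let $\rho$ satisfy \eqref{rho1}, and let $A(x,t)$ be a measurable matrix satisfying \eqref{ell}. Let $u$ be a solution on $(0,T)$ of \eqref{weak} with $A$ in place of $\kappa(x,s)$, and let $|u|,|\lambda|,|u^*|\le\Lambda$. Then for all $\omega,t_*>0$ there is $R\in(0,\sqrt{t_*})$ such that
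\[
\operatorname*{ess\,osc}_{(\Omega\cap B_R(x))\times(t-R^2,t)}u\le\omega\qquad\forall x\in\overline\Omega,\ \ \forall t\in[t_*,T].
\]
The radius $R$ depends only on $\omega,t_*,\Omega,\Lambda,\rho_0,\rho_1,\kappa_*,\kappa^*$, and $\sup\gamma$.
\end{theorem}

Throughout the paper we put
\[
n=\max\{N,3\},\qquad\chi=1+2/n,\qquad\theta_j=(1+2^{-j})/2 .
\]
The letters $c,C$ denote positive constants which depend only on the data of the statement being proved. The phrase ``by symmetry'' refers to the change of sign of $u,\xi^r,v,s,u^*$, which preserves all hypotheses.

\section{Auxiliary inequalities}\label{sec:aux}

\subsection{Hysteresis inequalities}

In the next lemma $x$ is fixed and omitted, and only \eqref{rho1} is used.

\begin{lemma}\label{lh}
Let $|u|\le\Lambda$ and $t'<t$. Let $f:\real\to[0,\infty)$ be nonincreasing, Lipschitz continuous, and zero on $[k,\infty)$. Put
\[
F(y)=\int_y^\infty f,\qquad I=-\int_{t'}^t s_t\,f(u).
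\]
\begin{itemize}
\item[\rm(i)] We always have $I\ge-CF(u(t'))$.
\item[\rm(ii)] If $u(t')\ge k+\eta$ with $\eta>0$, then $I\ge c\,\eta\,F(u(t))$.
\item[\rm(iii)] If $f(y)=(k-y)^+$ and $u(t')\ge k$, then $I\ge c\,f(u(t))^3$.
\item[\rm(iv)] If $u\ge m$ on $[t',t]$, then $\min\{\xi^r,m+r\}$ is nondecreasing there. Let $\vartheta$ be the increment of $\int_0^{2\Lambda}\min\{\xi^r,m+r\}\dd r$ over $[t',t]$. For $f(y)=(k-y)^+$ with $k>m$ we have
\[
I\ge c\,f(u(t))^3-C(k-m)\big((k-m)^2+\vartheta\big)\mathbf 1_{\{u(t')<k\}}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
We have $I=\int_0^{2\Lambda}I_r\dd r$ with $I_r=-\int_{t'}^t\rho(r,\xi^r)\xi^r_tf(u)$. By \eqref{vi} and the monotonicity of $f$, we have $-\xi^r_tf(u)\ge-\xi^r_tf(\xi^r\pm r)$. Hence, for either sign,
\begin{equation}\label{Ir}
I_r\ge\int_{\xi^r(t)}^{\xi^r(t')}f(v\pm r)\rho(r,v)\dd v .
\end{equation}
Since $\xi^r(t')+r\ge u(t')$, the plus sign gives $I_r\ge-\rho_1F(u(t'))$. This proves (i), and it shows that all $I_r$ are nonnegative if $u(t')\ge k$.

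For (ii) and (iii) we may assume $u(t)<k$. If $2r<u(t')-u(t)$, then
\[
\xi^r(t)\le u(t)+r<u(t')-r\le\xi^r(t').
\]
The minus sign in \eqref{Ir} thus gives $I_r\ge\rho_0F(u(t))$ for $r<\eta/2$, which proves (ii). The plus sign gives $I_r\ge\rho_0F(u(t)+2r)$, and (iii) follows by integration over $0<r<(k-u(t))/2$.

In (iv), $\xi^r_t<0$ implies $\xi^r=u+r\ge m+r$, which proves the monotonicity. By (iii) we may assume $u(t')<k$. With the plus sign in \eqref{Ir}, negative contributions to $I$ come only from the set
\[
\{(r,v):\ \xi^r(t')<v<\xi^r(t),\ v+r<k\},
\]
on which $f(v+r)\le k-m$. The part of this set where $v<m+r$ has area at most $\vartheta$. The rest lies in a triangle of area $(k-m)^2/4$. Since $f(u(t))\le k-m$, assertion (iv) follows.
\end{proof}

Every solution of \eqref{weak} satisfies $|u|\le\Lambda$. Indeed, test by $-(-\Lambda-u)^+$. The elliptic and boundary terms are nonnegative, so (iii), with the constants corresponding to $\max\{\Lambda,\sup|u|\}$, gives $u\ge-\Lambda$. The upper bound follows by symmetry.

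\subsection{Local form of the equation and level sets}\label{ss:loc}

Near a boundary point, $\Omega$ is of the form $\{x_N>h(x')\}$ with $h$ Lipschitz. The map $x\mapsto(x',x_N-h(x'))$ flattens the boundary and has Jacobian one. It turns the boundary term in \eqref{weak} into
\[
\int_{\{x_N=0\}}g_0(x',t)\vp=-\int_{\{x_N>0\}}g_0(x',t)\,\partial_N\vp,\qquad|g_0|\le C\sup\gamma .
\]
We extend $u,\xi^r,\rho,s$ evenly across $\{x_N=0\}$ and reflect the matrix and the flux accordingly. In this way $\overline\Omega$ is covered by finitely many charts, in each of which we have an interior equation
\begin{equation}\label{loc}
s_t=\dive(A\nabla u+g),\qquad|g|\le C\sup\gamma,
\end{equation}
with a bounded, uniformly elliptic, measurable matrix $A$. Since the play is rate-independent, $u(x_0+Rx,t_0+R^2t)$ satisfies an equation of the same form with $g$ multiplied by $R$.

For $\phi\ge0$ on $D\times J$, where $D=\Omega$ or $D=B_4$ and $J$ is an interval, put
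\[
\mathcal E(\phi)=\sup_{J}\int_D\phi^3+\int_J\|\phi\|_{H^1(D)}^2 .
\]
H\"older's inequality and the embedding $H^1\subset L^{2n/(n-2)}$ give
\begin{equation}\label{emb}
h^{2+6/n}\,|\{\phi\ge h\}|\le\int_J\int_D\phi^{2+6/n}\le C\,\mathcal E(\phi)^\chi\qquad\forall h>0,
\end{equation}
with $C$ independent of $J$. We also recall \cite[Chapter I, Lemma 4.1]{dib}: for $V_j\ge0$, $C_1,C_2>1$, and $a>0$,
\begin{equation}\label{iter}
V_{j+1}\le C_1C_2^jV_j^{1+a}\ \ \forall j\ge0,\quad V_0\le C_1^{-1/a}C_2^{-1/a^2}\quad\Longrightarrow\quad V_j\to0 .
\end{equation}

\subsection{Weighted gradient estimates}

For $w\in L^\infty(\Omega)$, let $d_L(w)$ be the distance in $L^\infty(\Omega)$ from $w$ to the set of $L$-Lipschitz functions. If $w$ is continuous and $|w|\le\Lambda$, then $\psi(x)=\inf_{y\in\Omega}(w(y)+L|x-y|)$ is $L$-Lipschitz and
\begin{equation}\label{infc}
0\le w-\psi\le\sup\{|w(x)-w(y)|:\ |x-y|<2\Lambda/L\}.
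\end{equation}

\begin{lemma}\label{le}
There are $\alpha\in(0,1)$ and $q\in(2,3]$, depending only on $\Omega,\kappa_*,\kappa^*$, with the following property. Let $A(x)$ satisfy \eqref{ell}, let $f\in L^\infty(\Omega)$, $w\in H^1(\Omega)$, $|w|,|w^*|\le\Lambda$, and
\[
\io(f\vp+A\nabla w\cdot\nabla\vp)+\ipo\gamma(w-w^*)\vp=0\qquad\forall\vp\in H^1(\Omega).
\]
Let $\phi\in H^1(\Omega)\cap L^\infty(\Omega)$, $H,L\ge1$, and $\omega\in(0,1]$.
\begin{itemize}
\item[\rm(i)] If $d_L(w)\le\omega$, then $\displaystyle\io|\nabla w|^2\phi^2\le C\io\big(\omega f^+\phi^2+\omega^2|\nabla\phi|^2+L^2\phi^2\big)$.
\item[\rm(ii)] If $\|f\|_n\le H$, then $\|w\|_{C^{0,\alpha}(\overline\Omega)}\le CH$ and $\displaystyle\io|\nabla w|^q\phi^2\le CH^q\|\phi\|_{H^1}^2$.
\item[\rm(iii)] If $\|f\|_\infty\le H$, then $\displaystyle\io|\nabla w|^q\phi^2\le CH^{(q-2)/2}X_f(\phi)$, where
\[
X_f(\phi)=\io\big(|\nabla\phi|^2+|f|\phi^2\big)+\ipo\gamma\phi^2 .
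\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Choose an $L$-Lipschitz function $\psi$ with $0\le\psi-w\le3\omega$ and test by $(w-\psi)\phi^2$. This gives
\[
\kappa_*\io|\nabla w|^2\phi^2\le3\omega\io f^+\phi^2+C\io|\nabla w|\big(L\phi^2+\omega|\phi||\nabla\phi|\big)+C\omega\ipo\phi^2 .
\]
It remains to use the trace inequality $\ipo\phi^2\le C\io(\phi^2+|\phi||\nabla\phi|)$ and Young's inequality.

For (ii) and (iii), consider first a solution of $\dive(A\nabla w+g)=f$ in $B_4$ with $|w|,|g|\le C$ and $\|f\|_{L^n(B_4)}\le C$. We use two classical interior estimates, both elementary for $N=1$. By the De Giorgi--Nash theorem \cite[Theorem 8.24]{gt}, $\|w\|_{C^{0,\alpha}(B_3)}\le C$ for some $\alpha\in(0,1)$. By Meyers' theorem \cite{mey}, for all $q>2$ close to $2$ and all constants $\bar w$,
\begin{equation}\label{mey}
\|\nabla w\|_{L^q(B_1)}\le C\big(\|w-\bar w\|_{L^2(B_2)}+\|f\|_{L^q(B_2)}+\|g\|_{L^q(B_2)}\big).
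\end{equation}
Fix such a $q\le3$ and $\delta>0$ with $q(1-\alpha)+\delta<2$. Rescaling \eqref{mey} and using the H\"older bound, we get
\[
\int_{B_r(y)}(1+|\nabla w|^q)\le Cr^{N-q(1-\alpha)}\qquad\text{for }y\in B_2,\ r\le1/2 .
\]
Hence $\int_{B_2}|\nabla w|^q\le C$, and summation over dyadic annuli gives
\[
\sup_{y\in B_2}\int_{B_2}(1+|\nabla w(x)|^q)\,|x-y|^{2-N-\delta}\dd x\le C .
\]
Let $\bar\phi$ be the mean of $\phi$ on $B_2$. By \cite[Lemma 7.16]{gt} and the Cauchy--Schwarz inequality,
\[
|\phi(x)-\bar\phi|^2\le C\Big(\int_{B_2}|\nabla\phi(y)||x-y|^{1-N}\dd y\Big)^2\le C\int_{B_2}|\nabla\phi(y)|^2|x-y|^{2-N-\delta}\dd y .
\]
Consequently,
\begin{equation}\label{wp}
\int_{B_2}(1+|\nabla w|^q)\,|\phi-\bar\phi|^2\le C\int_{B_2}|\nabla\phi|^2 .
\end{equation}
Applying these bounds to $w/H$ in the charts of Section~\ref{ss:loc}, with $f$ and $\phi$ extended evenly, we obtain (ii).

Suppose in addition that $|f|\le C$ in $B_4$, and put $e=|\nabla w|^2+|f|+|g|^2$. Since $\int_{B_2}e\le C$, estimate \eqref{mey} and the Poincar\'e inequality give $\int_{B_1}|\nabla w|^q\le C\int_{B_2}e$. Using \eqref{wp} twice, and $e\le C(1+|\nabla w|^q)$, we find
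\[
\int_{B_1}|\nabla w|^q\phi^2\le C\int_{B_2}|\nabla\phi|^2+C\bar\phi^2\int_{B_2}e\le C\int_{B_2}\big(|\nabla\phi|^2+e\phi^2\big).
\]
In case (iii), this applies after rescaling by the factor $R=cH^{-1/2}$. Summing over a cover by balls of radius $R$ in the charts, whose doubles have bounded overlap, we get
\[
\io|\nabla w|^q\phi^2\le CR^{2-q}\io\Big(|\nabla\phi|^2+\big(|\nabla w|^2+|f|+(\sup\gamma)^2\big)\phi^2\Big).
\]
Testing the equation by $w\phi^2$ gives $\io|\nabla w|^2\phi^2\le CX_f(\phi)$. Finally, $(\sup\gamma)^2\io\phi^2\le CX_f(\phi)$: this is trivial if $\gamma=0$, and it is the Friedrichs inequality otherwise.
\end{proof}

\section{Continuity of the pressure}\label{sec:cont}

Near the minimum of $u$, the energy of a truncation at height $k$ may be as large as $k^2$ and as small as $k^3$. This mismatch obstructs the usual De Giorgi argument, and we remove it in two ways. By Lemma~\ref{lh}\,(iv), the terms of order $k^2$ come from a part of the memory which moves in only one direction. On a suitable subinterval of a long time interval they are therefore negligible, and there we can separate $u$ from its minimum. From that moment on, Lemma~\ref{lh}\,(ii) supplies a nondegenerate quadratic energy, which preserves the separation.

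\begin{lemma}\label{lo}
For each $\omega\in(0,1)$ there are $\eta>0$ and an integer $T_*\ge2$ with the following property. Let $u$ solve \eqref{loc} in $Q=B_4\times(-T_*,0)$, with $|u|,|\xi^r|\le\Lambda$ and $|g|\le\eta$. If $\operatorname{ess\,osc}_Qu\ge\omega$, then
\[
\operatorname*{ess\,osc}_{B_{1/4}\times(-1,0)}u\le\operatorname*{ess\,osc}_Qu-\eta .
\]
\end{lemma}

\begin{proof}
We shall choose $k$, $\ve$, $T_*$, $\delta$ in this order, with $0<\delta<\ve<k\le\omega/4$, and put $\eta=\delta/2$. The constants $c,C$ depend neither on these numbers nor on $\omega$.

Let $m$ and $M$ be the essential infimum and supremum of $u$ in $Q$. By Lemma~\ref{lh}\,(iv) and symmetry, the functions
\[
\int_0^{2\Lambda}\min\{\xi^r,m+r\}\dd r,\qquad-\int_0^{2\Lambda}\max\{\xi^r,M-r\}\dd r
\]
are nondecreasing in $t$, with total increments at most $4\Lambda^2$. Divide $[-T_*,-1]$ into unit intervals. The $(n+2)$-th powers of the increments over these intervals have a bounded sum for a.e.\ $x$. Hence, if $T_*$ is large in terms of $\ve$, there is an interval $[t_a,t_a+1]\subset[-T_*,-1]$ on which the increment $\vartheta(x)$ of either function satisfies
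\begin{equation}\label{slow}
\|\vartheta\|_{L^{n+2}(B_4)}\le\ve^2 .
\end{equation}
By symmetry we may assume that $D=\{x\in B_2:u(x,t_a)\ge m+\omega/2\}$ has measure at least $|B_2|/2$. Subtracting $m$ from $u$, $\xi^r$, and $v$ does not affect Lemma~\ref{lh}, so we may also assume $m=0$.

We test \eqref{loc} by $-f(u)\zeta^2$, where $\zeta(x)$ is a cutoff function with values in $[0,1]$, integrate over $(t',t)$, and use Young's inequality. Let $I=I(x)$ be as in Lemma~\ref{lh}. For $f(u)=(h-u)^+$ with $h\ge\eta$ we get
\begin{equation}\label{cac}
\int I\zeta^2+c\int_{t'}^t\!\int\big|\nabla\big(\zeta(h-u)^+\big)\big|^2\le Ch^2\int_{t'}^t\!\int_{\{u<h\}}(\zeta^2+|\nabla\zeta|^2).
\end{equation}
Next, let $h>0$ and $d\ge\eta$, and put
\[
f(u)=\Big(\frac1{u^++d}-\frac1{h+d}\Big)^+,\qquad\ell=\log^+\frac{h+d}{u+d}.
\]
Then $-f'(u)|\nabla u|^2=|\nabla\ell|^2$, $f(u)|\nabla u|\le|\nabla\ell|$, and $|g|\le u+d$. We obtain
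\begin{equation}\label{log}
\int I\zeta^2+c\int_{t'}^t\!\int|\nabla\ell|^2\zeta^2\le C(t-t')\int(\zeta^2+|\nabla\zeta|^2),
\end{equation}
and in this case $(\ell-1)^+\le F(u)\le\ell$.

\emph{Step 1: positivity in measure.} Use \eqref{cac} with $h=k$, $t'=t_a$, $t\in J:=[t_a,t_a+k]$, and a fixed $\zeta$ equal to $1$ on $B_2$. Estimate $I$ by Lemma~\ref{lh}\,(ii) on $D$ and by Lemma~\ref{lh}\,(iv) elsewhere. In view of \eqref{slow},
\[
c\,\omega k^2\,|D\cap\{u(\cdot,t)<k/2\}|\le Ck^3 .
\]
We fix $k$ so small that
\begin{equation}\label{pos}
|B_2\cap\{u(\cdot,t)\ge k/2\}|\ge|B_2|/4\qquad\forall t\in J.
\end{equation}

\emph{Step 2: a small sublevel set.} Use \eqref{log} on $J$ with $h=k/2$, $d=\ve<k/4$, and the same $\zeta$. By Lemma~\ref{lh}\,(i) and the Poincar\'e inequality, which applies because of \eqref{pos},
\[
\int_J\int_{B_2}\ell^2\le C\big(1+\log(k/\ve)\big).
\]
On $\{u<\ve\}$ we have $\ell\ge\log(k/(4\ve))$. Given a number $V_*>0$, we can thus fix $\ve$ such that $k/\ve$ is an integer and $|\{u<\ve\}\cap(B_2\times J)|\le V_*k$. Then some interval $[t_b-\ve,t_b]\subset J$ satisfies
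\begin{equation}\label{small}
|\{u<\ve\}\cap(B_2\times(t_b-\ve,t_b))|\le V_*\ve .
\end{equation}
The number $V_*$ is determined in the next step, independently of $k$, $\ve$, and $T_*$.

\emph{Step 3: positivity at time $t_b$.} In this step, time is measured in the variable $(t-t_b)/\ve$. Put
\[
Z_j=\{u<\theta_j\ve\}\cap\big(B_{2\theta_j}\times(-\theta_j,0)\big),\qquad V_j=|Z_j|,\qquad\phi_j=\zeta_j\,(\theta_j-u/\ve)^+,
\]
where $\zeta_j$ equals $1$ on $B_{2\theta_{j+1}}$, vanishes outside $B_{2\theta_j}$, and $|\nabla\zeta_j|\le C2^j$. Combine \eqref{cac} for $h=\theta_j\ve$ with Lemma~\ref{lh}\,(iv), divide by $\ve^3$, and average over the initial times in $(-\theta_j,-\theta_{j+1})$. On the time interval $(-\theta_{j+1},0)$ we obtain, by \eqref{slow},
\[
\mathcal E(\phi_j)\le C4^j\iint_{Z_j}\Big(1+\frac{\vartheta}{\ve^2}\Big)\le C4^jV_j^{(n+1)/(n+2)} .
\]
Since $\phi_j\ge2^{-j-2}$ on $Z_{j+1}$, inequality \eqref{emb} gives $V_{j+1}\le C^{j+1}V_j^{1+1/n}$. Let $V_*$ be the corresponding threshold in \eqref{iter}. By \eqref{small} we have $V_j\to0$. As $u(x,\cdot)$ is continuous for a.e.\ $x$, it follows that
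\begin{equation}\label{wipe}
u(\cdot,t_b)\ge\ve/2\qquad\text{a.e.\ in }B_1 .
\end{equation}

\emph{Step 4: positivity up to time $0$.} Use \eqref{log} with $t'=t_b$, $h=\ve/4$, $d=\delta$, and $\zeta$ supported in $B_1$ and equal to $1$ on $B_{1/2}$. By \eqref{wipe} and Lemma~\ref{lh}\,(ii), we have $\ve\int_{B_{1/2}}(\ell-1)^+\le CT_*$ at each time in $(t_b,0)$. For small $\delta$ this implies
\begin{equation}\label{small2}
|\{u<\delta\}\cap(B_{1/2}\times(t_b,0))|\le\frac{CT_*^2}{\ve\,(\log(\ve/(8\delta))-1)} .
\end{equation}
Now put $V_j=|\{u<\theta_j\delta\}\cap(B_{\theta_j/2}\times(t_b,0))|$ and $\phi_j=\zeta_j(\theta_j-u/\delta)^+$, where $\zeta_j$ is a cutoff between $B_{\theta_{j+1}/2}$ and $B_{\theta_j/2}$. In \eqref{cac} with $t'=t_b$ and $h=\theta_j\delta$, Lemma~\ref{lh}\,(ii) gives $I\ge c\,\ve\,((h-u(t))^+)^2$. After division by $\delta^2$ we get $\mathcal E(\phi_j)\le C\ve^{-1}4^jV_j$ on $(t_b,0)$, and therefore
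\[
V_{j+1}\le\ve^{-\chi}C^{j+1}V_j^{\chi}.
\]
This recursion does not involve $\delta$. By \eqref{small2} and \eqref{iter}, we can fix $\delta$ so that $V_j\to0$. Thus $u\ge\delta/2=\eta$ a.e.\ in $B_{1/4}\times(t_b,0)$. Since $t_b\le-1$, the lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
We may assume $\omega<1$. Work in a chart around $x$ and rescale about $(x,t)$ by a factor $R_1$. We choose $R_1$, independently of $x$ and $t$, so that the ball of radius $4R_1$ lies in the chart, $T_*R_1^2\le t_*$, and $R_1|g|\le\eta$. Apply Lemma~\ref{lo} repeatedly, rescaling each time by $\min\{1/16,T_*^{-1/2}\}$. As long as the oscillation is at least $\omega$, each step reduces it by $\eta$. It is therefore smaller than $\omega$ after at most $1+2\Lambda/\eta$ steps.
\end{proof}

\section{Time discretization}\label{sec:disc}

From now on Hypothesis~\ref{hyp} is in force. We use the implicit scheme of \cite{perme}. For $\tau\in(0,1)$ put $t_i=i\tau$, $u_i^*=u^*(\cdot,t_i)$, $\xi^r_0=\lambda(\cdot,r)$, and
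\[
\xi^r_i=\max\{u_i-r,\min\{u_i+r,\xi^r_{i-1}\}\}.
\]
Let $s_i$ be given by \eqref{prei} with $\xi_i^r$ in place of $\xi^r$, and let
\[
\kappa_i=\kappa(x,s_i),\qquad z_i=\frac{u_i-u_{i-1}}\tau,\qquad\sigma_i=\frac{s_i-s_{i-1}}\tau .
\]
For $i\ge1$ we look for $u_i\in H^1(\Omega)$ with $|u_i|\le\Lambda$ such that
\begin{equation}\label{dis}
\io(\sigma_i\vp+\kappa_i\nabla u_i\cdot\nabla\vp)+\ipo\gamma(u_i-u_i^*)\vp=0\qquad\forall\vp\in H^1(\Omega).
\end{equation}
Given the preceding steps, we have $s_i=B_i(x,u_i)$, where $B_i(x,\cdot)$ is strictly increasing and $2\Lambda\rho_1$-Lipschitz on $[-\Lambda,\Lambda]$, and $B_i(x,u_{i-1})=s_{i-1}$. Extend $B_i$ to $\real$ with slope one. If $\kappa_i$ is replaced by $\kappa(x,B_i(x,w))$ with a given $w\in L^2(\Omega)$, then \eqref{dis} is a strictly monotone coercive problem. Its solution is bounded by $\Lambda$, as one sees by testing with $(\pm u_i-\Lambda)^+$. It is also bounded in $H^1(\Omega)$ independently of $w$, and it depends continuously on $w$. Schauder's theorem thus provides $u_i$. We can write
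\[
\sigma_i=a_iz_i,\qquad0\le a_i\le2\Lambda\rho_1,
\]
with $a_i=0$ where $z_i=0$. All constants below are independent of $\tau$.

Let $u^\tau$ be the piecewise linear interpolant of the $u_i$. By Proposition~\ref{play}, $G[u^\tau](t_i)=s_i$. On $(t_{i-1},t_i)$ we have $G[u^\tau]_t\,(u_i-u^\tau)\ge0$, so for nonincreasing $f$
\begin{equation}\label{dh}
-\tau\sum_{i=1}^j\sigma_if(u_i)\ge-\int_0^{t_j}G[u^\tau]_t\,f(u^\tau).
\end{equation}
Hence Lemma~\ref{lh} applies to these sums. In particular, testing \eqref{dis} by $u_i-\Lambda$ gives
\begin{equation}\label{en}
\tau\sum_{i=1}^j\io|\nabla u_i|^2\le C(1+t_j).
\end{equation}

\begin{lemma}\label{li}
Let $\mu=\alpha_0/(4n+12)$, $t\in(0,1]$, and $L=t^{-1/(2n+6)}$. There is an $L$-Lipschitz function $\bar u$ such that
\[
\|u_i-\bar u\|_\infty+\|u_i-u_0\|_\infty\le Ct^{2\mu}\qquad\text{for }0\le t_i\le t .
\]
\end{lemma}

\begin{proof}
By \eqref{infc} there is an $L$-Lipschitz function $\bar u$ with $0\le u_0-\bar u\le CL^{-\alpha_0}=Ct^{2\mu}$. For $h\ge0$ put
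\[
\phi_i=(\bar u-h-u_i)^+,\qquad V(h)=\tau\sum_{0<t_i\le t}|\{\phi_i>0\}| .
\]
Test \eqref{dis} by $-\tau\phi_i$ and sum over $i$. For the hysteresis term use \eqref{dh} and Lemma~\ref{lh}\,(iii) with $k=\bar u(x)-h$. For the other terms use $\nabla u_i=\nabla\bar u-\nabla\phi_i$ on $\{\phi_i>0\}$, the trace inequality $\ipo\phi_i\le C\io(\phi_i+|\nabla\phi_i|)$, and $\phi_i\le2\Lambda$. The piecewise constant interpolant $\phi$ of the $\phi_i$ then satisfies $\mathcal E(\phi)\le CL^2V(h)$. By \eqref{emb},
\[
(h'-h)^{2+6/n}\,V(h')\le CL^{2\chi}V(h)^\chi\qquad\text{for }h'>h\ge0 .
\]
We have $V(0)\le|\Omega|t$ and $2\chi\le2+6/n$. Applying \eqref{iter} to $V_j=V((1-2^{-j})h)$, we get $V(h)=0$ for $h=CLt^{1/(n+3)}$ with $C$ large. Since this $h$ is at most $Ct^{2\mu}$, we have $u_i\ge u_0-Ct^{2\mu}$. The bound $u_i\le u_0+Ct^{2\mu}$ follows by symmetry.
\end{proof}

\section{Convexity estimate}\label{sec:conv}

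We estimate only the positive part of $z_i$; the negative part is treated by symmetry. Fix $x$ and an index $l$. The wetting curve starting from the state at step $l$ is
\[
B(y)=s_l+\int_0^\infty\int_{\xi^r_l}^{\max\{\xi^r_l,\,y-r\}}\rho(x,r,v)\dd v\dd r,\qquad u_l\le y\le\Lambda .
\]
The function $r\mapsto\xi_l^r+r$ is nondecreasing and $2$-Lipschitz, and it equals $u_l$ at $r=0$. Hence $\{r\ge0:\xi^r_l+r<y\}=[0,r(y))$, where $r(y)\le2\Lambda$ and $r(y)-r(y_0)\ge(y-y_0)/2$ for $y\ge y_0$. By Fubini's theorem, $B$ is a primitive of
\[
\beta(y)=\int_0^{r(y)}\rho(x,r,y-r)\dd r .
\]
Put $K_0=\rho_2/\rho_0$ and $K_1=\max\{1,2K_0\}$. Since $\log\rho$ is $K_0$-Lipschitz in $v$, we have
\begin{equation}\label{beta}
\beta(y)\ge\mathrm e^{-K_0(y-y_0)}\beta(y_0)+\frac{\rho_0}2(y-y_0)\qquad\text{for }u_l\le y_0\le y\le\Lambda .
\end{equation}
Thus an exponential change of the pressure variable makes all wetting curves convex.

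Let $K\ge0$, and let $\bar u$ be a Lipschitz function such that
\begin{equation}\label{Ku}
K\|u_i-\bar u\|_\infty\le K_1\Lambda\qquad\text{for }0\le i\le j .
\end{equation}
The weight $e(y)=\mathrm e^{-K(y-\bar u(x))}$ then lies between two fixed positive constants for all values of $y$ which occur below. Define
\[
Y_i=\frac1\tau\Big(\int_{u_{i-1}}^{u_i}e(y)\dd y\Big)^+,\qquad b_i=\begin{cases}\sigma_i/Y_i&\text{if }Y_i>0,\\0&\text{if }Y_i=0.\end{cases}
\]
Then $\sigma_i^+=b_iY_i$ and $K\tau Y_i\le C$. Moreover, $Y_i$ is comparable to $z_i^+$, and $b_i$ is comparable to $a_i\mathbf 1_{\{z_i>0\}}$.

\begin{lemma}\label{lb}
Let $2\le i\le j$. At almost all points where $Y_i>0$ we have
\begin{align}
b_i-b_{i-1}&\ge c_0\,\tau Y_i(1+Kb_i)&&\text{if }K\ge K_1,\label{b1}\\
b_i&\ge\mathrm e^{-K_0\tau(Y_i+Y_{i-1})}\,b_{i-1}+c_0\,\tau Y_i&&\text{if }K=0,\label{b2}
\end{align}
with $c_0>0$ independent of $K$ and $\bar u$.
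\end{lemma}

\begin{proof}
Suppose first that $Y_{i-1}>0$. Then both steps follow the wetting curve starting at $l=i-2$. The numbers $b_{i-1}$ and $b_i$ are the means of $\tilde\beta=\beta/e$ with respect to $e\dd y$ over $(u_{i-2},u_{i-1})$ and $(u_{i-1},u_i)$, respectively. Let $y_0$ belong to the first interval and $y$ to the second. For $K\ge K_1$, \eqref{beta} gives
\[
\tilde\beta(y)\ge\mathrm e^{K(y-y_0)/2}\tilde\beta(y_0)+c(y-y_0)\ge\tilde\beta(y_0)+c\,(y-u_{i-1})\big(1+K\tilde\beta(y_0)\big).
\]
Averaging in $y_0$ and $y$, we get
\begin{equation}\label{b3}
b_i-b_{i-1}\ge c\,\tau Y_i(1+Kb_{i-1}).
\end{equation}
For $K=0$, averaging \eqref{beta} gives \eqref{b2}. If $Y_{i-1}=0$, then $b_{i-1}=0$, and \eqref{b2} and \eqref{b3} follow from \eqref{beta} with $l=i-1$ and $y_0=u_{i-1}$. Finally, \eqref{b3} implies \eqref{b1}, because $K\tau Y_i(b_i-b_{i-1})\le C(b_i-b_{i-1})$.
\end{proof}

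\begin{proposition}\label{pp}
For each $p\ge n$ there are $\delta_p\in(0,1]$ and $C_p>0$ with the following property. Let $K\ge K_1$ and $L\ge1$, let $\bar u$ be an $L$-Lipschitz function satisfying \eqref{Ku}, and assume that
\begin{equation}\label{osc}
K\,d_L(u_i)\le\delta_p\qquad\text{for }1\le i\le j-1 .
\end{equation}
Put $M_i=(Kt_i)^{-1}+K^2L^2$. Then for $1\le i\le j$
\begin{equation}\label{lp}
\io a_i|z_i|^p\le C_pM_i^p,\qquad\tau\sum_{l=i+1}^j\io|z_l|^{p+1}\le C_p\big(M_i^p+t_j(KL)^{2p+2}\big).
\end{equation}
\end{proposition}

It will be important that \eqref{osc} is not required for $i=j$.

\begin{proof}
Let $2\le i\le j$, $\phi_i=Y_i^{p/2}$, and $E_i=\io b_iY_i^p$. Subtract \eqref{dis} at step $i-1$ from \eqref{dis} at step $i$ and test by $Y_i^{p-1}$. The boundary integrand is nonnegative where $z_i\ge\sup|u^*_t|$, and it is bounded below by $-C^p$ elsewhere. Since $|\kappa_i-\kappa_{i-1}|\le C\tau|\sigma_i|$, we obtain
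\begin{equation}\label{diff}
\io\frac{\sigma_i-\sigma_{i-1}}\tau Y_i^{p-1}+\io\kappa_i\nabla z_i\cdot\nabla Y_i^{p-1}\le C\io b_iY_i|\nabla u_{i-1}|\,|\nabla Y_i^{p-1}|+C^p .
\end{equation}
Where $Y_i>0$, differentiation of the definition of $Y_i$ gives
\[
e(u_i)\nabla z_i=\nabla Y_i+KY_i\nabla(u_{i-1}-\bar u).
\]
By Young's inequality,
\[
\io\frac{\sigma_i-\sigma_{i-1}}\tau Y_i^{p-1}+c_p\io|\nabla\phi_i|^2\le C_pK^2\io(|\nabla u_{i-1}|^2+L^2)\phi_i^2+C_p .
\]
We apply Lemma~\ref{le}\,(i) to $u_{i-1}$, with $f=\sigma_{i-1}$ and $\omega=\delta_p/K$. For small $\delta_p$ the term containing $\nabla\phi_i$ is absorbed. With $\ve=C_p\delta_p$, where $C_p$ does not depend on $\delta_p$, we are left with
\begin{equation}\label{d2}
\io\Big(\frac{\sigma_i-\sigma_{i-1}}\tau Y_i^{p-1}-\ve K\sigma_{i-1}^+Y_i^p\Big)\le C_pK^2L^2\io Y_i^p+C_p .
\end{equation}
We decrease $\delta_p$ so that $\ve K\tau Y_i\le1$ and $3\ve\le c_0/2$. By Young's inequality and the bound $(1+y)^{p/(p-1)}\le1+3y$ for $y\in[0,1]$, the integrand on the left, multiplied by $\tau$, is at least
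\begin{equation}\label{young}
\begin{aligned}
&b_iY_i^p-b_{i-1}Y_{i-1}Y_i^{p-1}(1+\ve K\tau Y_i)\\
&\qquad\ge\frac1p\big(b_iY_i^p-b_{i-1}Y_{i-1}^p\big)+\frac{p-1}p\,Y_i^p\big(b_i-b_{i-1}-3\ve K\tau Y_ib_{i-1}\big).
\end{aligned}
\end{equation}
Where $Y_i>0$, the last bracket is at least $\frac12c_0\tau Y_i(1+Kb_i)$ by \eqref{b1}. Using Young's inequality also on the right-hand side of \eqref{d2}, we arrive at
\begin{equation}\label{ode}
\frac{E_i-E_{i-1}}\tau+c_p\io(1+Kb_i)Y_i^{p+1}\le C_p(KL)^{2p+2}.
\end{equation}
Since $b_i\le C$, H\"older's inequality gives
\[
\frac{E_i-E_{i-1}}\tau+c_pKE_i^{1+1/p}\le C_p(KL)^{2p+2},
\]
and $K\tau Y_1\le C$ gives $E_1\le C_p(K\tau)^{-p}$. Put $\bar E_i=D\big((Kt_i)^{-p}+(KL)^{2p}\big)$. For $i\ge2$ we have
\[
\frac{\bar E_{i-1}-\bar E_i}\tau\le p\,2^{p+1}DK(Kt_i)^{-p-1}.
\]
If $D$ is large in terms of $p$, then $\bar E_i$ satisfies the reverse difference inequality and $\bar E_1\ge E_1$. By induction $E_i\le\bar E_i$. This is the first estimate in \eqref{lp} for $z_i^+$, and the second follows by summing \eqref{ode}. Symmetry completes the proof.
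\end{proof}

\section{Limit as $\tau\to0$}\label{sec:lim}

We verify \eqref{osc} by stopping the scheme when it first fails and applying Theorem~\ref{t2} to the limit.

Let $\omega=\delta_n/K_1$. By Lemma~\ref{li} there are $t_*\in(0,1/2]$ and $L_0\ge1$ such that $d_{L_0}(u_i)\le\omega$ whenever $t_i\le2t_*$. Let $R$ be the radius which Theorem~\ref{t2} associates with $\omega/2$ and $t_*$, and put $L=\max\{L_0,2\Lambda/R\}$.

Fix $T\ge1$ and a sequence $\tau\to0$. Let $j=j(\tau)$ be the first index for which $t_j\ge T$ or $d_L(u_j)>\omega$. Along a subsequence, $t_j\to T'\in[2t_*,T]$. Proposition~\ref{pp} applies with $p=n$, $K=K_1$, and $\bar u=0$. Together with Lemma~\ref{le}\,(ii), it gives
\begin{equation}\label{glob}
\Big(\io a_i|z_i|^n\Big)^{1/n}+\|\sigma_i\|_n+\|u_i\|_{C^{0,\alpha}(\overline\Omega)}\le C\Big(1+\frac1{t_i}\Big)\qquad\text{for }1\le i\le j,
\end{equation}
with $C$ independent of $T$. It also bounds $u^\tau_t$ in $L^2(\Omega\times(t',t_j))$ for each $t'>0$. By these two bounds and Lemma~\ref{li}, a subsequence of the stopped interpolants $u^\tau(x,\min\{t,t_j\})$ converges uniformly on $\overline\Omega\times[0,T+1]$ to a continuous function $u$ with $u(\cdot,0)=u_0$.

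By Proposition~\ref{play}, the piecewise linear and piecewise constant interpolants of $s_i$ converge uniformly to $s=G[u]$. Hence those of $\kappa_i$ converge uniformly to $\kappa(x,s)$. The gradients converge weakly in $L^2$ by \eqref{en}, and the time derivatives converge weakly in $L^2$ away from $t=0$. We can thus pass to the limit in \eqref{dis}. For every $t'>0$, the function $u$ is a solution on $(t',T')$ with initial memory $\xi^r(\cdot,t')$.

Apply Theorem~\ref{t2} on $(t_*,T')$ with $A=\kappa(x,s)$. By \eqref{infc} we get $d_L(u(\cdot,T'))\le\omega/2$. Since $u_{j(\tau)}\to u(\cdot,T')$ uniformly, we have $d_L(u_j)<\omega$ for small $\tau$ in the subsequence, and so $t_j\ge T$.

The original sequence was arbitrary. Hence, for each $T$, estimate \eqref{glob} holds for all $0<t_i\le T$ as soon as $\tau$ is small. A diagonal argument yields a sequence $\tau\to0$, fixed from now on, along which $u^\tau$ converges locally uniformly on $\overline\Omega\times[0,\infty)$ to a function $u$ satisfying \eqref{weak} for a.e.\ $t>0$.

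\section{Bound for the time derivative}\label{sec:moser}

We prove \eqref{main} by a Moser iteration. The time derivative in \eqref{diff} controls only integrals with the degenerate weight $b_i$. For $K=0$, however, every critical term carries the same weight, and the iteration can be performed with it.

Fix $t>0$ and put $h=\min\{t,1\}/2$. We use the notation of Section~\ref{sec:conv} with $K=0$, so that $Y_i=z_i^+$. By \eqref{glob} there is $H=C/h$, with $C\ge1$, such that for small $\tau$ and $t_i\in(t-h,t]$
\[
\big\|\sqrt{b_l}\,Y_l\big\|_n+\|\sigma_l\|_n\le H\qquad\text{for }l=i-1,\,i .
\]
Let $p\ge n$, $\phi_i=Y_i^{p/2}$, and $E_i=E_i(p)=\io b_iY_i^p$. Up to \eqref{moser}, the constants depend neither on $p$ nor on $t$. From \eqref{diff}, \eqref{young} with $K=0$, and \eqref{b2} we get
\begin{equation}\label{m1}
\begin{aligned}
&\frac{E_i-E_{i-1}}{p\tau}+c\io Y_i^{p+1}+\frac cp\io|\nabla\phi_i|^2\\
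&\qquad\le C\io(Y_i+Y_{i-1})b_{i-1}\phi_i^2+Cp\io b_i|\nabla u_{i-1}|^2\phi_i^2+C^p .
\end{aligned}
\end{equation}
By \eqref{b2}, we have $b_{i-1}\le Cb_i$ where $Y_i>0$. The first integral on the right is therefore at most
\[
C\io\big(\sqrt{b_i}\,Y_i+\sqrt{b_{i-1}}\,Y_{i-1}\big)\,\sqrt{b_i}\,\phi_i^2\le CHE_i^{1/2}\|\phi_i\|_{H^1}.
\]
We split the second integral according to whether $|\nabla u_{i-1}|\le M$ or not. By Lemma~\ref{le}\,(ii), it is at most
\[
M^2E_i+CM^{2-q}H^q\|\phi_i\|_{H^1}^2 .
\]
We take for $M^{q-2}$ a large multiple of $p^2H^q$ and use $\phi_i^2\le Y_i^{p+1}+1$. Since $pH\ge2$, we obtain from \eqref{m1} constants $m,C_*\ge1$ such that
\begin{equation}\label{m2}
\frac{E_i-E_{i-1}}\tau+c\|\phi_i\|_{H^1}^2\le(pH)^mE_i+C_*^p .
\end{equation}
Moreover, the H\"older and Sobolev inequalities and the bound $b_i\le C$ give
\begin{equation}\label{m3}
E_i(\chi p)=\io b_i\phi_i^{2+4/n}\le CE_i(p)^{2/n}\|\phi_i\|_{H^1}^2 .
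\end{equation}

For $p_0\ge n$ put
\[
p_j=\chi^jp_0,\qquad J_j=(t-\theta_jh,t],\qquad S_j=C_*^{p_j}+\limsup_{\tau\to0}\ \tau\sum_{t_i\in J_j}E_i(p_j).
\]
Choose a node in $J_j\setminus J_{j+1}$ at which $E_i(p_j)$ is smallest, and sum \eqref{m2} with $p=p_j$ over the subsequent nodes. With a new constant $m_1$ this yields
\begin{equation}\label{m4}
\limsup_{\tau\to0}\Big(\max_{t_i\in J_{j+1}}E_i(p_j)+\tau\sum_{t_i\in J_{j+1}}\big\|Y_i^{p_j/2}\big\|_{H^1}^2\Big)\le(2^jp_0H)^{m_1}S_j .
\end{equation}
By \eqref{m3}, after enlarging $m_1$, we have $S_{j+1}\le\big((2^jp_0H)^{m_1}S_j\big)^\chi$. Hence
\[
S_j^{1/p_j}\le CH^{m_2/p_0}S_0^{1/p_0}\qquad\text{for all }j,\qquad m_2=m_1(n+2)/2 .
\]
By weak lower semicontinuity, the left-hand side of \eqref{m4} bounds the integral of $(u_t^+)^{p_j}$ over $\Omega\times(t-h/2,t)$. Letting $j\to\infty$, we conclude that
\begin{equation}\label{moser}
u_t^+\le C\,h^{-m_2/p_0}S_0^{1/p_0}\qquad\text{a.e.\ in }\Omega\times(t-h/2,t).
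\end{equation}

For small $t$ we choose $p_0=\max\{n,2m_2/\mu\}$ and $K=t^{-\mu}$, and we take $L$ and $\bar u$ from Lemma~\ref{li}. Then $K\|u_i-\bar u\|_\infty\le Ct^\mu$ for $t_i\le t$. So there is $\bar t\in(0,1]$ such that, for $t\le\bar t$, Proposition~\ref{pp} applies up to time $t$ with $p=p_0$. Since $K^2L^2\le t^{-1/4}\le t^{\mu-1}$, it gives $S_0^{1/p_0}\le Ct^{\mu-1}$, and the right-hand side of \eqref{moser} is at most $Ct^{\mu/2-1}$. For $t\ge\bar t$ we choose $p_0=n$, and the right-hand side of \eqref{moser} is uniformly bounded by \eqref{glob}. Symmetry and the inequality $|s_t|\le2\Lambda\rho_1|u_t|$ now give \eqref{main} with $\theta=\mu/2$. In particular, $u_t$ is integrable up to $t=0$, and $u$ is a solution on every interval $(0,T)$.

By \eqref{main}, $u$ is uniformly $\theta$-H\"older continuous in time. Comparing with the values at time $t+d$ and using \eqref{glob}, we get
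\[
|u(x,t)-u(y,t)|\le C\big(d^\theta+d^{-1}|x-y|^\alpha\big)\qquad\forall t\ge0,\ \ \forall d\in(0,1].
\]
The choice $d=\min\{1,|x-y|^{\alpha/2}\}$ gives uniform H\"older continuity in space. This proves the existence and regularity statements of Theorem~\ref{t1}\,(i).

\section{Uniqueness and continuous dependence}\label{sec:uni}

Let $\hat u$ be the solution just constructed for the data $\hat\lambda,\hat s_0,\hat u^*$, and let $u$ be an \emph{arbitrary} solution on $(0,T)$ for the data $\lambda,s_0,u^*$. We prove \eqref{stab}; for equal data it gives uniqueness. Both solutions are bounded by $\Lambda$. By \eqref{main},
\[
1+\|\hat u_t(t)\|_\infty+\|\hat s_t(t)\|_\infty\le H(t):=C(1+t^{\theta-1}),\qquad H\in L^1(0,T).
\]
With $q$ from Lemma~\ref{le}, put
\[
p=\frac{2q}{q-2},\qquad P(y)=|y|^{p-2}y,\qquad w=u-\hat u,\qquad d^r=\xi^r-\hat\xi^r,\qquad\phi=|w|^{p/2}.
\]
We measure the distance between the two memory states by
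\[
W(t)=\io\int_0^{2\Lambda}\Phi\dd r\dd x,\qquad\Phi=\int_{\hat\xi^r}^{\xi^r}P(v-\hat\xi^r)\rho(x,r,v)\dd v .
\]
By \eqref{rho1}, $\Phi$ is comparable to $|d^r|^p$. Omitting the arguments $x,r$ of $\rho$ and using \eqref{rho2}, we compute
\begin{equation}\label{u1}
\begin{aligned}
\Phi_t&=P(d^r)\rho(\xi^r)\xi^r_t-\hat\xi^r_t\int_{\hat\xi^r}^{\xi^r}P'(v-\hat\xi^r)\rho(v)\dd v\\
&\le P(d^r)\big(\rho(\xi^r)\xi^r_t-\rho(\hat\xi^r)\hat\xi^r_t\big)+C|\hat\xi^r_t||d^r|^p .
\end{aligned}
\end{equation}
Choose $z=\hat u-\hat\xi^r$ in \eqref{vi} for $\xi^r$, and $z=u-\xi^r$ in \eqref{vi} for $\hat\xi^r$. This gives $\xi^r_t(w-d^r)\ge0$ and $-\hat\xi^r_t(w-d^r)\ge0$. As $P$ is increasing,
\begin{equation}\label{u2}
\big(\rho(\xi^r)\xi^r_t-\rho(\hat\xi^r)\hat\xi^r_t\big)\big(P(w)-P(d^r)\big)\ge\rho(\hat\xi^r)|\hat\xi^r_t|\,|P(w)-P(d^r)| .
\end{equation}
If $|w|\ge2|d^r|$, then $|P(w)-P(d^r)|\ge|w|^{p-1}/2\ge|w|^p/(4\Lambda)$. Thus in all cases
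\[
|P(w)-P(d^r)|\ge c|w|^p-C|d^r|^p .
\]
We combine this with \eqref{u1} and \eqref{u2} and integrate in $r$ and $x$. Since $|\hat\xi^r_t|\le H$, the result is
\begin{equation}\label{u3}
\io(s-\hat s)_t\,P(w)\ge W'-CHW+c\io|\hat s_t|\phi^2 .
\end{equation}
The last term will compensate for the lack of coercivity when $\gamma=0$.

Now test the difference of the equations \eqref{weak} for $u$ and $\hat u$ by $P(w)$. The difference of the fluxes is $\kappa(x,s)\nabla w+(\kappa(x,s)-\kappa(x,\hat s))\nabla\hat u$. By \eqref{u3} and Young's inequality,
\begin{equation}\label{u4}
W'+cX\le CHW+C\io|s-\hat s|^2|w|^{p-2}|\nabla\hat u|^2+C\ipo\gamma|u^*-\hat u^*|^p,
\end{equation}
where $X=X_{\hat s_t}(\phi)$ is the quantity from Lemma~\ref{le}\,(iii). We have $2/p+2/q=1$ and $(p-2)q/2=p$. H\"older's inequality and Lemma~\ref{le}\,(iii), applied to $\hat u(\cdot,t)$, therefore give
\[
\io|s-\hat s|^2|w|^{p-2}|\nabla\hat u|^2\le\|s-\hat s\|_p^2\Big(\io|\nabla\hat u|^q\phi^2\Big)^{2/q}\le C\big(H\|s-\hat s\|_p^p\big)^{2/p}X^{2/q}.
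\]
By \eqref{prei},
\begin{equation}\label{u5}
\|(s-\hat s)(t)\|_p^p\le C\big(\|s_0-\hat s_0\|_p^p+W(0)+W(t)\big).
\end{equation}
After absorbing $X$ by Young's inequality, we obtain from \eqref{u4}
\[
W'\le CH\big(W+W(0)+\|s_0-\hat s_0\|_p^p\big)+C\ipo\gamma|u^*-\hat u^*|^p .
\]
The function $W$ is absolutely continuous and $H$ is integrable. Gronwall's lemma and \eqref{u5} thus bound the first two terms in \eqref{stab}. Finally, $|d^r|\ge|w|-2r$, whence $|w|^{p+1}\le C\int_0^{2\Lambda}|d^r|^p\dd r$. This bounds the third term and completes the proof of Theorem~\ref{t1}\,(i) and (ii).

\section{Asymptotics as $t\to\infty$}\label{sec:asym}

Let $\gamma=0$. Testing \eqref{weak} by $u-\Lambda$ and using Lemma~\ref{lh}\,(i), we get $\int_0^\infty\io|\nabla u|^2\le C$. Hence $\|\nabla u(\cdot,t)\|_2\to0$ along a sequence of times tending to infinity. The functions $u(\cdot,t)$ are uniformly H\"older continuous and $\Omega$ is connected, so their oscillation tends to zero along this sequence.

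Next, fix $t'\ge0$ and test \eqref{weak} on $(t',t)$ by $-(k-u)^+$ with $k=\min u(\cdot,t')$. Lemma~\ref{lh}\,(iii) shows that $\min u(\cdot,t)$ is nondecreasing in $t$. By symmetry, $\max u(\cdot,t)$ is nonincreasing. The two have the same limit, and $u(\cdot,t)$ converges uniformly to it.

Finally, we compare $u$ with the input which is frozen after time $t'$. Proposition~\ref{play} gives
\[
\sup_{t\ge t'}\|\xi^r(\cdot,t)-\xi^r(\cdot,t')\|_\infty\le\sup_{t\ge t'}\|u(\cdot,t)-u(\cdot,t')\|_\infty\qquad\forall r\ge0,
\]
and the right-hand side tends to zero as $t'\to\infty$. The plays thus converge in $L^\infty(\Omega)$, uniformly in $r$, and $s$ converges by \eqref{prei}. The proof of Theorem~\ref{t1} is complete.

\end{document}
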